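# Nonexistence of recursive equilibrium, indeterminacy and cycles in the Krusell–Smith and Aiyagari models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Krusell–Smith economy with logarithmic utility and Cobb–Douglas production that has exactly one equilibrium and no recursive equilibrium in the natural state variables, the current shock and the wealth distribution. Nearby economies with strictly positive transition probabilities have no continuous recursive equilibrium. For the Aiyagari model we allow any CRRA utility, any Cobb–Douglas technology and any depreciation rate in $(0,1]$. If households are patient, suitable ergodic income chains produce indeterminacy of arbitrarily high dimension, an unstable steady state, or periodic equilibria. This happens even for risk aversion at most one, where the steady state is unique. For every larger risk aversion, the steady state itself can fail to be unique.

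## 1. Introduction

Achdou, Carlier, Petit and Tonon [1] prove that stationary equilibria exist in a mean field economy whose agents accumulate capital under a state constraint and interact only through factor prices. They study stationary equilibria because these are meant to describe the long run. The basic economies of this kind are those of Aiyagari [5] and Krusell–Smith [13], and their use rests on three questions about dynamics (see [2] for the continuous-time problems).

1. Is the equilibrium starting from a given wealth distribution unique?
2. Does it converge to the stationary equilibrium?
3. With aggregate shocks, is it a function of the current shock and distribution, as the master equation presupposes?

We show that all three answers are negative in general, even with logarithmic utility and Cobb–Douglas production.

### 1.1 The model

Time is discrete. The aggregate state $z_t$ is a Markov chain on a finite set $Z$. Each $z$ carries a productivity $A_z>0$, a finite set $S_z$ of individual states with a distribution $\nu_z$ of full support, and labor endowments $\ell(z,s)>0$ of mean one. Given a transition $z\to z'$, individual states move by a stochastic matrix that carries $\nu_z$ to $\nu_{z'}$. Output and prices are
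$$Y_t=A_{z_t}K_t^\alpha,\qquad R_t=1-\delta+\alpha Y_t/K_t,\qquad w_t=(1-\alpha)Y_t .$$
Each of a continuum of households maximizes $\mathbb E\sum\beta^tU(c_t)$, where $U'(c)=c^{-\gamma}$ and $\beta\in(0,1)$, subject to
$$c_t+a_{t+1}=R_ta_t+w_t\ell_t,\qquad a_{t+1}\ge0 .$$
Let $\mu_t$ be the law of $(a_t,s_t)$ given the aggregate history. An *equilibrium* is a process $K_t$, depending on the aggregate history and bounded away from $0$ and $\infty$, such that $K_t=\int a\,d\mu_t$ when households optimize. This is a *Krusell–Smith economy*. It is an *Aiyagari economy* if $Z$ is a single point, $A=1$, and the income chain is irreducible and aperiodic.

Optimal plans are unique and satisfy the Euler condition
$$U'(c_t)\ge\beta\,\mathbb E_t[R_{t+1}U'(c_{t+1})],\quad\text{with equality if }a_{t+1}>0. \tag{1}$$
Conversely, (1) and $\beta^t\mathbb E[U'(c_t)a_{t+1}]\to0$ imply optimality.

A *recursive equilibrium* from a given initial state is an equilibrium generated by a saving rule $a_{t+1}=g(a_t,s_t,z_t,\mu_t)$. No regularity of $g$ is required.

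A *continuous recursive equilibrium* is a rule $g$ with two properties. It generates an equilibrium from every $(z,\mu)$ with $\mu$ finitely supported, of positive mean wealth and with marginal $\nu_z$. It is also continuous in $(a,\mu)$ for weak convergence with uniformly bounded supports.

### 1.2 Results

**Theorem 1.** *Let $\gamma=\delta=1$ and $\alpha\in(0,1)$. For every $\beta$ sufficiently close to $1$ there is a Krusell–Smith economy, with at most six individual states per aggregate state, with the following properties.*

*(a) From an initial state in which all households are identical there is exactly one equilibrium, and it is not recursive.*

*(b) Arbitrarily small perturbations of the transition matrix of $(z,s)$ make all its entries positive and give an economy with no continuous recursive equilibrium.*

In the economies of the next theorem there is a steady state with $R=1$ and capital $\bar K$, in which all households in state $s$ have the same wealth $\bar x_s$. Put $S_+=\{s:\bar x_s>0\}$. For $x\in\mathbb R^{S_+}$ near $\bar x$, let $\mu_x$ be the distribution obtained by replacing $\bar x_s$ with $x_s$ on $S_+$.

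**Theorem 2.** *Fix $\gamma>0$, $\alpha\in(0,1)$, $\delta\in(0,1]$ and $M\ge1$. For every $\beta$ sufficiently close to $1$, each of the following occurs in some Aiyagari economy.*

*(a) Indeterminacy. There are $x$ arbitrarily close to $\bar x$ such that an $M$-dimensional manifold of equilibria starts from $\mu_x$. All of them converge to the steady state.*

*(b) Instability. For some $\epsilon>0$ and Lebesgue-almost every $x$ near $\bar x$, no equilibrium from $\mu_x$ satisfies $\sup_t|K_t-\bar K|<\epsilon$.*

*(c) Cycles. There is a nonconstant periodic equilibrium.*

*(d) Provided $\gamma>1$, there is a second steady state, with $R>1$.*

*If $\gamma\le1$, the economies in (a)–(c) have a unique steady state.*

Both proofs use one device. A rare spell of very low income has negligible population mass but substantial weight in expected marginal utility. By choosing the dates at which income is paid during the spell, we choose which future wages govern saving today. This destroys the gross substitutability that logarithmic utility gives under certainty.

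### 1.3 Previous results

**Recursive equilibrium.** Miao [16] and Cao [8] establish sequential equilibria, and recursive equilibria on enlarged state spaces. Cao leaves existence on the natural state space open. Theorem 1 answers this negatively for the class of finite Markov shocks. Pröhl [19] gives existence and uniqueness results in her own formulation of the model. In the formulation above, our theorems show that no such result can cover all finite Markov shocks.

Nonexistence was known in other settings: exchange economies with finitely many agents [14], compact state spaces with slack debt constraints [12], and continuous equilibria in distorted economies [20]. The idea of making two histories meet at a state with several continuations comes from Kubler and Schmedders [14].

**Steady states.** Açıkgöz [4] proves existence. Light [15] proves uniqueness for $\gamma\le1$; see [3] for continuous time. Walsh and Young [22] compute examples with multiple steady states, transitions and recursive equilibria, and find no steady-state multiplicity with $\gamma$ below about $1.49$ or $\delta$ below about $0.19$. Walsh [21] gave the first proof of multiplicity, with $\gamma=3$, $\beta=0.3$ and $\delta=0.9$. Theorem 2(d) shows that Light's threshold is sharp for every $\alpha$ and $\delta$.

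**Dynamics.** Walsh [21] notes how little is known about stability, determinacy and nonstationary equilibria in the Aiyagari model. For the continuous-time Huggett model, Ndiaye [17] proves uniqueness of transitions conditional on an intertemporal gross substitutes property.

The classical cycles in related deterministic models rely on strong income effects or low factor substitution [7, 11]. Theorem 2 needs neither. We use the familiar observation that constrained households can behave like overlapping generations [23], and the winding number criterion of Onatski [18] and Auclert, Rognlie and Straub [6].

**Scope.** Our shock processes are constructed, not calibrated, and we make no claim about the particular two-state calibration in [13]. The chain in Theorem 1(a) has transient states. The cycles in Theorem 2 have small amplitude.

Sections 2 and 3 are independent, and notation introduced in each is local to it.

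## 2. Proof of Theorem 1

Throughout this section $\gamma=\delta=1$ and $B=\alpha/(1-\alpha)$.

### 2.1 Bounds valid in every equilibrium

**Lemma 1.** *In every equilibrium, $a_{t+1}\le\beta c_t/(1-\beta)$ and $\alpha\beta\le K_{t+1}/Y_t\le\beta$.*

*Proof.* Multiply $a_{t+1},a_{t+2},\dots$ by $1-\vartheta$. This raises $c_t$ by $\vartheta a_{t+1}$ and leaves each later consumption at least $1-\vartheta$ times its old value. Optimality, as $\vartheta\downarrow0$, gives the first bound. Averaging it gives $\varsigma_t:=K_{t+1}/Y_t\le\beta$.

Let $\varsigma_*$ be the infimum of $\varsigma_t$ over all histories. By (1) and Jensen's inequality, $\beta c_t\le\mathbb E_t[c_{t+1}/R_{t+1}]$. Average over households and use $R_{t+1}=\alpha Y_{t+1}/K_{t+1}$. This gives $\alpha\beta(1-\varsigma_t)\le\varsigma_t(1-\varsigma_*)$. Letting $\varsigma_t\to\varsigma_*<1$ yields $\varsigma_*\ge\alpha\beta$. ∎

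In particular, the bounds on $K_t$ required in the definition of equilibrium are automatic here.

Suppose the aggregate state is deterministic from date $0$ on. Choose $p_t>0$ with $p_t=\beta R_{t+1}p_{t+1}$, and set
$$\omega_t=p_tw_t,\qquad e_t=p_tc_t,\qquad b_t=p_tR_ta_t .$$
The equilibrium conditions become
$$e_t+\beta b_{t+1}=b_t+\omega_t\ell_t,\qquad \mathbb E b_t=B\omega_t,\qquad \frac1{e_t}\ge\mathbb E_t\frac1{e_{t+1}}, \tag{2}$$
with equality in the last condition when $b_{t+1}>0$. They are homogeneous and involve neither $K_0$ nor productivity. Capital is recovered from
$$K_{t+1}=\alpha\beta(\omega_{t+1}/\omega_t)Y_t. \tag{3}$$
Lemma 1 says that $1\le\omega_{t+1}/\omega_t\le1/\alpha$.

**Lemma 2.** *If each household's labor is constant from date $T$ on, then $\omega_t=\omega_T$ and $e_t=(1-\beta)b_t+\omega_T\ell$ for all $t\ge T$.*

*Proof.* Let $t\ge T$. A household's expenditure is constant from $t$ until the first date at which it saves nothing, or forever. Sum its discounted budgets over that interval, using Lemma 1 to discard the terminal term if the interval is infinite. Since $\omega$ is nondecreasing, this gives $e_t\ge(1-\beta)b_t+\omega_t\ell$. Averaging and using (2) gives $\omega_{t+1}\le\omega_t$. Hence equality holds throughout. ∎

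### 2.2 An economy with two groups

There are two groups $H$ and $N$, with masses $m_H=m$ and $m_N=1-m$, where $0<m<\min\{1/2,1/(2B)\}$. Put
$$h_i=\frac1{2m_i},\qquad h=h_H>B,\qquad k=\frac{1-\alpha}2,\qquad C_0=\frac{h(2+4/k)^2}{m\,m_N}.$$
Let $n$ be a large integer, to be fixed in §2.3 independently of $\beta$. Set
$$\tau=2n,\qquad T=2n+1,\qquad \eta=\frac{C_0}n\le\frac14,\qquad \Lambda=2m_N+\frac{2m(1+\eta)}k .$$
Then $2\le\Lambda\le2+4/k$. Finally let $\varepsilon=(1-\beta)^{1/3}$.

On the *main path*, labor endowments are as follows.

| | $0\le t<\tau$ | $t=\tau$ | $t\ge T$ |
|---|---|---|---|
| $H$ | $1$ | $h-B$ | $h$ |
| $N$ | $1$ | $h_N+mB/m_N$ | $h_N$ |

At dates $n$ and $\tau$, a household may leave the main path forever for one of two *spells*.

- A $T$-spell gives labor $\varepsilon^2$ at every date, plus $1$ at the entry date.
- A $\tau$-spell gives labor $\varepsilon^3$ at every date, plus $1$ at the entry date, plus $1/\varepsilon$ at date $\tau$.

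The spells and their entry probabilities are:

| | date $n$ | date $\tau$ |
|---|---|---|
| $H$ | $\tau$-spell, $\Lambda\varepsilon^2$ | $T$-spell, $(\Lambda-2m)\varepsilon^2$ |
| $N$ | $T$-spell, $\Lambda\varepsilon^2$ | $\tau$-spell, $(\Lambda-2m_N)\varepsilon^2$ |

At each date we divide all endowments by their mean, which is $1+O(\varepsilon)$ and is constant from $T$ on. Initial wealth is equal within each group.

Normalize $\omega_T=1$. Let $X=(\omega_t,b^i_t,e^i_t)_{0\le t\le T}$ collect wages and the main-path variables. In every equilibrium $\alpha^T\le\omega_t\le1$, so $X$ is bounded uniformly in $\varepsilon$.

Consider a household entering a $j$-spell, $j\in\{\tau,T\}$, at date $t_0$ with wealth $b$. The constant expenditure that exhausts its lifetime budget is
$$e=(1-\beta)\Big(b+\sum_{t\ge t_0}\beta^{t-t_0}\omega_t\ell_t\Big)=\varepsilon^2\big(\omega_j+O(\varepsilon)\big). \tag{4}$$
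By Lemma 2, the error term is a linear form in $X$ with coefficients $O(\varepsilon)$. The unit payment at entry keeps wealth positive up to date $T$, and wealth is constant afterwards. So this plan is optimal for small $\varepsilon$. The aggregate wealth of all households in spells is also a linear form in $X$ with coefficients $O(\varepsilon)$.

Thus (2) and Lemma 2 reduce equilibrium to a finite system $(\mathrm S_\varepsilon)$ for $X$. Solutions extend to equilibria by keeping $\omega,b,e$ constant after $T$. As $\varepsilon\to0$, the functions defining $(\mathrm S_\varepsilon)$ converge in $C^1_{\rm loc}(\{\omega>0,e>0\})$ to those defining
$$
\begin{gathered}
e^i_t+b^i_{t+1}=b^i_t+\omega_t\ell^i_t\ \ (t<T),\qquad \sum_im_ib^i_t=B\omega_t\ \ (t\le T),\qquad e^i_T=h_i,\\
\frac1{e^i_t}\ge\frac1{e^i_{t+1}}+g^i_{t+1},\quad\text{with equality if }b^i_{t+1}>0 .
\end{gathered}\tag{$\mathrm S_0$}
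$$
Here $b^i_t\ge0$, and $g^i_t=0$ except for
$$g^H_n=\frac\Lambda{\omega_\tau},\qquad g^N_n=\Lambda,\qquad g^H_\tau=\Lambda-2m,\qquad g^N_\tau=\frac{\Lambda-2m_N}{\omega_\tau}.$$

On the main path, a constrained household spends at least $\omega_t\ell^i_t$, and an unconstrained one has $1/e^i_t\le1/e^i_{t+1}+O(1)$. So the $e^i_t$ are bounded away from zero. Consequently, *every sequence of equilibria with $\varepsilon\to0$ has a subsequence converging to a solution of $(\mathrm S_0)$.*

### 2.3 Global analysis of the limit system

Let $d_t=b^H_t-b^N_t$.

**Lemma 3.** *For large $n$, the system $(\mathrm S_0)$ has exactly one solution $\bar X$ with $d_0=0$. It has $b^i_t=B\omega_t>0$ for $t\le\tau$, $b^N_T>0$ and $b^H_T=0$, and all its Euler conditions are equalities.*

*Proof.* Summing the budgets gives
$$\omega_t=(1-\alpha)\sum_im_ie^i_t+\alpha\omega_{t+1}. \tag{5}$$

*Date $\tau$.* Suppose $b^N_T=0$. Then $b^H_T>0$, so $e^H_\tau=h$. Write $e^N_\tau=(1-\sigma')h_N$ with $\sigma'\ge0$. Then $\omega_\tau=1-k\sigma'$, and the budget gives $e^N_\tau>(1-k\sigma')h_N$, a contradiction.

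Hence $e^N_\tau=h_N$. Write
$$b^H_T=v\ge0,\qquad e^H_\tau=(1-\sigma)h,\qquad 0\le\sigma<1,\qquad v\sigma=0 .$$
Then
$$\omega_\tau=1-k\sigma,\qquad m_Nd_\tau=v-h(1-k)\sigma,\qquad d_t=d_{t+1}+e^H_t-e^N_t\quad(t<\tau). \tag{6}$$

*Earlier dates.* The Euler conditions give $e^i_t\le1/\lambda^i_2$ for $n\le t<\tau$, and $e^i_t\le1/\lambda^i_1$ for $t<n$. Equality holds if $b^i_{t+1},\dots,b^i_\tau$ are all positive. Here
$$\lambda^H_2=\Lambda+\frac{2m\sigma}{1-\sigma},\qquad \lambda^N_2=\Lambda+\frac{2m(1+\eta)\sigma}{1-k\sigma},$$
$$\lambda^H_1=\lambda^H_2+\frac\Lambda{1-k\sigma},\qquad \lambda^N_1=\lambda^N_2+\Lambda .$$
Put $\Delta_j(\sigma)=1/\lambda^H_j-1/\lambda^N_j$.

Since $k<1/2$, the difference $\lambda^N_2-\lambda^H_2$ is at most $4m\eta\sigma$, and it is nonpositive for $\sigma\ge2\eta$. Thus $\Delta_2\le\eta\sigma$ always, and $\Delta_2\le0$ for $\sigma\ge2\eta$. Also $\Delta_2'(0)=2m\eta/\Lambda^2$. Next,
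$$\lambda^H_1-\lambda^N_1=\frac{2m_Nk\sigma}{1-k\sigma}+\frac{2m\sigma}{1-\sigma}\ge2k\sigma .$$
So $\Delta_1<0$ for $\sigma>0$, and $\Delta_1\le-c\sigma$ on $[0,1/2]$ with $c>0$ independent of $n$. For large $n$ we conclude that
$$
\begin{gathered}
\Delta_1+\Delta_2<0\text{ on }(0,1),\qquad(\Delta_1+\Delta_2)'(0)<0,\\
n\Delta_2\le\frac{2C_0^2}n,\qquad n\Delta_2'(0)>\frac{h(1-k)}{m_N}.
\end{gathered}\tag{7}
$$

*The case $v=0$.* We show by backward induction that $b^N_t=B\omega_t-md_t>0$ for all $t\le\tau$. This holds at $\tau$ because $d_\tau\le0$. Suppose it holds at $t+1,\dots,\tau$. Then $e^N_t\ge1/(3\Lambda)$, so (5) bounds $\omega_t$ below independently of $n$. By (6), (7) and $\Delta_1\le0$, we have $d_t\le2C_0^2/n$. For large $n$ this gives $b^N_t>0$. It follows that
$$d_0\le d_\tau+n(\Delta_1+\Delta_2),$$
which is negative if $\sigma>0$.

*The case $\sigma=0$.* Now $\lambda^H_j=\lambda^N_j$. Backward induction gives $b^H_t=B\omega_t+m_Nd_t>0$, $e^H_t\ge e^N_t$ and $d_t\ge d_\tau\ge0$ for $t<\tau$. So $d_0>0$ if $v>0$.

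Therefore $d_0=0$ forces $v=\sigma=0$. Both inductions then apply, and solving backward gives the stated solution. ∎

We now fix such an $n$.

### 2.4 Local analysis

Modify $(\mathrm S_\varepsilon)$ in three ways:

- add the equation $b^H_T=v$;
- replace the Euler condition of $H$ at date $\tau$ by $e^H_\tau=(1-\sigma)e^H_T$;
- impose equality in all other Euler conditions.

For $\varepsilon=0$ this square system is block triangular. Going backward in time, the Euler equations determine $e^i_t$, and then (5) and the budgets determine $\omega_t$ and $b^i_t$. Its Jacobian is therefore invertible.

By the implicit function theorem, for $(v,\sigma)$ near $0$ and small $\varepsilon$ there is a unique solution $X_\varepsilon(v,\sigma)$ in a fixed neighborhood of $\bar X$. Moreover $X_\varepsilon\to X_0$ in $C^1$. The same holds for the subsystem of dates $n,\dots,T$, which involves no earlier variables.

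By Lemma 3, only the constraint $b^H_T\ge0$ can bind near $\bar X$. So the equilibria near $\bar X$ are exactly the points $X_\varepsilon(r^+,r^-)$ with $|r|$ small, where $r^\pm=\max(\pm r,0)$.

Put $x_t=d_t/\omega_t$. For $\varepsilon=0$,
$$d_n=\frac{v-h(1-k)\sigma}{m_N}+n\Delta_2(\sigma),\qquad d_0=d_n+n\Delta_1(\sigma).$$
By (7), at the origin,
$$\partial_vx_0>0,\qquad\partial_\sigma x_0<0,\qquad\partial_vx_n>0,\qquad\partial_\sigma x_n>0. \tag{8}$$
These signs persist in a fixed neighborhood for small $\varepsilon$. Along the curve of equilibria, $x_0(r)$ is therefore strictly increasing, while $x_n(r)$ has a strict minimum at $r=0$.

By compactness and Lemma 3, there is $\xi\in(0,\min\{1,B\})$ such that, for small $\varepsilon$, *every* equilibrium with $|x_0|\le\xi$ lies on this curve. Also $x_0(0)\to0$ as $\varepsilon\to0$. For each small $\varepsilon$ we can thus choose $r_+>0>r_-$ with
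$$x_n(r_+)=x_n(r_-),\qquad |x_0(r_\pm)|<\xi .$$
Write $x_\pm=x_0(r_\pm)$. We have proved three facts.

1. From each of the initial wealth gaps $x_+$ and $x_-$ there is exactly one equilibrium.
2. These two equilibria have the same wealth shares at date $n$.
3. In the first $b^H_T>0$, and in the second $b^H_T=0$.

### 2.5 Proof of Theorem 1(a)

Start at date $-1$ in an aggregate state $o$ in which all households are identical. At date $0$ the aggregate state is $+$ or $-$, each with probability $1/2$. It then runs through $1,2,\dots,T$ and stays at $T$. Productivity is $A_\pm$ in the states $\pm$, and $1$ otherwise.

At date $0$ households are assigned at random to $H$ and $N$. In state $\pm$ they receive labor
$$\ell^H_0=1+m_Nx_\pm,\qquad\ell^N_0=1-mx_\pm .$$
Afterwards endowments are as in §2.2.

All households save the same amount $K_0$ at date $-1$. Their resources at date $0$ are therefore the same as in §2.2 with wealth gap $x_\pm$. So each of the two continuations is uniquely determined in the variables (2), up to scale, independently of $K_0$ and $A_\pm$. The Euler equation at date $-1$ reads
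$$\frac{K_0}{Y_{-1}-K_0}=\beta\,\mathbb E\frac{B\omega_0}{e_0},$$
and it determines $K_0$. The equilibrium thus exists and is unique.

By (3), in the two histories $K_n=C_\pm(A_\pm K_0^\alpha)^{\alpha^{n-1}}$, with $C_\pm$ independent of $A_\pm$ and $K_0$. Choose $A_+/A_-$ so that the two values agree. Both histories then reach the same aggregate state $n$ with the same distribution $\mu^*$.

In a recursive equilibrium they would have the same continuation. But the main-path $H$ households hold positive wealth at date $T$ in one history and none in the other. ∎

### 2.6 Proof of Theorem 1(b)

Replace the transition matrix $P$ of $(z,s)$ by
$$P^\vartheta(z,s;z',s')=(1-\vartheta)P(z,s;z',s')+\vartheta\,\nu_{z'}(s')/|Z| .$$
This again defines a Krusell–Smith economy, and all entries are positive.

We first check that limits of equilibria are equilibria. Let $\vartheta\to0$, and let the initial distributions converge weakly, with uniformly bounded supports, to a limit of positive mean. By Lemma 1, capital stays in a compact subset of $(0,\infty)$, and consumption is bounded below by a positive constant. Along a subsequence, capital converges at every history.

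Take any convergent sequence of initial wealth levels. The corresponding optimal plans are bounded at each date. Every limit point satisfies the budgets, (1), and $a_{t+1}/c_t\le\beta/(1-\beta)$. It is therefore the unique optimal plan on histories of positive $P$-probability. So savings on these histories converge locally uniformly in initial wealth. The distributions converge, and market clearing passes to the limit.

Let $\mathbf K^\pm$ be the vectors $(K_n,\dots,K_T)$ in the two histories of part (a). By Lemma 2, such a vector determines all prices from date $n$ on. Hence it determines the optimal plans, continuously. In particular $\mathbf K^+\ne\mathbf K^-$.

Moreover $\mathbf K^+$ is isolated among the vectors of unperturbed equilibria from $(n,\mu^*)$. Indeed, a nearby equilibrium solves the subsystem of §2.4 with $\sigma=0$ and $v$ near $r_+$, and $\partial_vx_n>0$ forces $v=r_+$.

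Suppose continuous recursive equilibria exist along a sequence $\vartheta\to0$. Start them from the initial state of part (a). Let $\mu^\pm_\vartheta$ be the distributions reached along $o,\pm,1,\dots,n$. By the uniqueness in part (a), both converge to $\mu^*$.

For $\lambda\in[0,1]$, restart the recursive equilibrium from $(n,(1-\lambda)\mu^+_\vartheta+\lambda\mu^-_\vartheta)$. Let $\mathbf K_\vartheta(\lambda)$ be its capital vector along $n,n+1,\dots,T$. This is a continuous path whose endpoints converge to $\mathbf K^+$ and $\mathbf K^-$. So for each small $\varrho>0$ and all small $\vartheta$, it contains a point at distance $\varrho$ from $\mathbf K^+$. A limit of these points is the vector of an unperturbed equilibrium from $(n,\mu^*)$. This contradicts the isolation of $\mathbf K^+$. ∎

## 3. Proof of Theorem 2

Define $\bar K$ by $\alpha\bar K^{\alpha-1}=\delta$, so that $R=1$, and let $\bar w$ be the corresponding wage. Put
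$$\kappa=\frac{\bar K}{\bar w}=\frac\alpha{(1-\alpha)\delta},\qquad\sigma=(1-\alpha)\delta\in(0,1).$$
A dot denotes a first variation at $\bar K$. If $\dot R_t=\rho_t$, then $\dot K_t=-\bar K\rho_t/\sigma$ and $\dot w_t/\bar w=-\kappa\rho_t$.

### 3.1 Building an income chain

A *plan* is a finite rooted tree with transition probabilities. A node $v$ has depth $|v|$, parent $v^-$, consumption $c_v>0$ and savings $a_v$. We require:

- $a_v=0$ at leaves, and $a_v>0$ elsewhere;
- $y_v:=c_v+a_v-a_{v^-}>0$, with $a_{v^-}=0$ at the root;
- $c_v^{-\gamma}=\beta\,\mathbb E[c_{v'}^{-\gamma}\mid v]$ at every node other than a leaf, where $v'$ is the next node.

Take finitely many plans with positive weights of sum $W$. Let $\pi_v$ be the weight of the plan containing $v$ times the probability of reaching $v$. Let $c_{\max}=\max_v c_v$, and assume
$$\sum_v\pi_va_v>\kappa\Big(\sum_v\pi_vy_v+\frac{Wc_{\max}}{1-\beta^{1/(2\gamma)}}\Big). \tag{9}$$

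The states of the income chain are the nodes, with incomes $y_v$, and the rungs of a *ladder*. From any leaf the household moves to the top rung, and then descends one rung per period. Rung $j\ge0$ has income $c_{\max}\beta^{j/(2\gamma)}$. The last rung is chosen to have income below every $y_v$ and $c_v$. There the household stays with probability $\varpi$. Otherwise it moves to the root of a plan, drawn in proportion to the weights. The chain is irreducible and aperiodic.

Let the household follow the plans and consume its income on the ladder. At $R=1$, condition (1) holds, with strict inequality at all leaves and rungs. So this behavior is optimal.

By (9), a unique $\varpi\in(0,1)$ makes the ratio of mean wealth to mean labor income equal to $\kappa$. Rescale all quantities so that mean labor income is $\bar w$, and let labor endowments be incomes divided by $\bar w$. We obtain an Aiyagari economy with steady state $\bar K$. Its wealth levels are $\bar x_v=a_{v^-}$, up to this rescaling.

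### 3.2 The winding number

Let $K=(K_t)_{t\ge1}$ be uniformly close to $\bar K$, let $x$ be close to $\bar x$, and put $K_0=\int a\,d\mu_x$.

On each subtree, consider the household problem with zero savings at the leaves. Its Hessian in the remaining savings variables is negative definite. So it has an interior solution that depends smoothly on prices and initial wealth. Concatenate these solutions, with zero savings on the ladder. The strict inequalities in (1) persist, so the resulting behavior is optimal.

Nearby equilibria are therefore exactly the zeros of the map
$$\Phi_t(x,K)=(\text{aggregate savings at date }t)-K_{t+1},\qquad t\ge0 .$$
The map $\Phi$ is smooth, both for $K-\bar K\in\ell^\infty$ with values in $\ell^\infty$ and for $K-\bar K\in c_0$ with values in $c_0$.

Let $\Psi$ be the analogous map for an economy running over all $t\in\mathbb Z$. It commutes with time shifts, each $\Psi_t$ depends on finitely many coordinates, and $\Phi_t=\Psi_t$ for large $t$.

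For $\rho_t=z^t$, a household that starts a plan at date $0$ satisfies the linearized equations
$$\dot a_v=\dot a_{v^-}+(a_{v^-}-\kappa y_v)z^{|v|}-\frac{c_v\xi_v}\gamma,\qquad \sum_{v'}q_{v'}\xi_{v'}=\xi_v+z^{|v|+1}. \tag{10}$$
Here $\xi_v=\gamma\dot c_v/c_v$ and $q_{v'}=\beta\,\mathbb P(v'\mid v)(c_{v'}/c_v)^{-\gamma}$. At leaves the second equation is replaced by $\dot a_v=0$. Summing over cohorts shows that $\dot\Psi_t$ is a positive constant times $J(z)z^{t+1}$, where
$$J(z)=\sum_v\pi_v\big(z^{-|v|-1}\dot a_v+a_v/\sigma\big).$$
This is a real Laurent polynomial. It is linear in the weights, and affine in the savings $a_v$ when consumptions are fixed.

**Lemma 4.** *Suppose $J$ has no zero on the unit circle, and let $\iota$ be its winding number about $0$. If $\iota\ge M$, then Theorem 2(a) holds for this economy. If $\iota<0$, then Theorem 2(b) holds.*

*Proof.* Write $J=\sum J_jz^j$. Up to a nonzero factor and a finite rank perturbation, $D_K\Phi$ is the Toeplitz matrix $(J_{j-i})_{i,j\ge1}$. By the classical index theorem [10], this matrix is Fredholm of index $\iota$ on both $c_0$ and $\ell^\infty$. (For $J=z$ it is the backward shift, of index $1$.)

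The full derivative $D\Phi$ is onto. Given $f$, extend it by zero to negative dates. Since $1/J$ has summable Fourier coefficients, we can solve $D\Psi\,\dot K=f$ on $\mathbb Z$ in the same class of sequences. Let $\dot x$ be the induced variation of wealth at date $0$. Since $f_{-1}=0$, its mean is $\dot K_0$. Optimal plans are time consistent, so $D\Phi(\dot x,(\dot K_t)_{t\ge1})=f$.

Near the steady state, $\Phi^{-1}(0)$ is thus a smooth manifold of dimension $|S_+|+\iota$. Consider its projection onto $x$.

If $\iota\ge M$, work in $c_0$. In any neighborhood of the steady state, choose a point where the projection has maximal rank. By the constant rank theorem, the fiber through that point is locally a manifold of dimension at least $M$.

If $\iota<0$, work in $\ell^\infty$. The image of the projection then has measure zero. ∎

### 3.3 A scaling limit

A *shape* is one of the following two trees. Each edge is a time interval $I$ with a probability $\pi_I$ and a consumption level $c_I$. The lengths $T$ and $L$ are integers.

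- A *line* has one edge $[0,T]$, with $\pi=c=1$.
- A *fork* has a stem $I_0=[-1,0]$, with $\pi_0=c_0=1$. It is followed by either $I_1=[0,L]$ or $I_2=[0,1]$, where
$$c_1=1/L,\qquad\pi_1=L^{-\gamma}/2,\qquad\pi_2=1-\pi_1,\qquad c_2=(2\pi_2)^{1/\gamma}.$$
Thus $\pi_1c_1^{-\gamma}=\pi_2c_2^{-\gamma}=1/2$.

A shape also carries a smooth asset profile $a\ge0$ that vanishes at the ends of each edge and satisfies $c_I+a'>0$. In a fork, $a=0$ outside $I_1$.

Let $n=\lfloor(1-\beta)^{-2/3}\rfloor$. To turn a shape into a plan, cut its edges into cells of length $1/n$, with one node per cell. Let $t_v$ be the right endpoint of cell $v$, and set
$$c_v=\beta^{|v|/\gamma}c_I,\qquad a_v=n\,a(t_v)+1/n,$$
except that $a_v=0$ at leaves. The Euler equations hold exactly. Since $\beta^n\to1$, we have $y_v>0$ for $\beta$ near $1$.

Take a fixed weighted family of shapes whose profiles are not all zero. The left side of (9) has order $n^2$, and the right side is $O(n^{3/2})$. So the family defines an economy for all $\beta$ near $1$.

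The limit of (10) is the system
$$\xi'=e^{i\theta t},\qquad b'=a\,e^{i\theta t}-c_I\xi/\gamma\qquad\text{on each edge.} \tag{11}$$
Here $b$ is continuous and vanishes at the root and leaves, and $\xi_0=(\xi_1+\xi_2)/2$ at the branch point. Define
$$\mathcal J(\theta)=\sum_I\pi_I\int_Ib\,e^{-i\theta t}\,dt,$$
and extend this definition linearly to weighted families.

**Lemma 5.** *As $\beta\to1$, $n^{-3}J(e^{i\theta/n})\to\mathcal J(\theta)$ locally uniformly on $\mathbb R$. There is $\Theta$ such that, for $\beta$ near $1$,*
$$J(e^{i\theta/n})\notin(-\infty,0]\qquad\text{for }\Theta\le|\theta|\le\pi n .$$
*Both statements are uniform over compact finite-dimensional families of admissible weights and profiles.*

*Proof.* On each edge, $\xi_v=\lambda_I+\sum_{j=1}^{|v|}z^j$ for a constant $\lambda_I$. In a fork, $2\lambda_0=\lambda_1+\lambda_2$. Each path from the root to a leaf gives one further equation:
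$$\frac1{\gamma n}\sum_{\rm path}c_v\xi_v=\frac1n\sum_{\rm path}(a_{v^-}-\kappa y_v)z^{|v|}. \tag{12}$$
The matrix of this system for the $\lambda_I$ converges to an invertible matrix. For a line this is clear. For a fork, the limiting homogeneous system is $\lambda_0+\lambda_1=0$, $\lambda_0+c_2\lambda_2=0$, $2\lambda_0=\lambda_1+\lambda_2$, which has only the zero solution.

For $z=e^{i\theta/n}$, convergence of Riemann sums gives $\xi_v/n\to\xi$ and $\dot a_v/n^2\to b$. This proves the first claim.

For $|z|=1$, summation by parts bounds the right side of (12) by $O(1/|z-1|)$. Hence $\xi_v=O(1/|z-1|)$. Multiply the first equation of (10) by $\pi_vz^{-|v|}$ and sum. With $\mathcal A_n=\sum\pi_va_v\asymp n^2$, this gives
$$(1-z^{-1})\sum_v\pi_vz^{-|v|}\dot a_v=\mathcal A_n+O\Big(\frac n{|z-1|}\Big).$$
Since $|z-1+\sigma|\ge\sigma$, it follows that
$$J(z)=\frac{\mathcal A_n}\sigma\Big(1+\frac\sigma{z-1}\Big)\Big(1+O\Big(\frac1{n|z-1|}\Big)\Big).$$
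The first bracket has real part $1-\sigma/2>0$. The second has positive real part when $n|z-1|$ is large. ∎

Write $\hat f(\theta)=\int f(t)e^{i\theta t}dt$. Let $u_I$ be the mean of $e^{i\theta t}$ over $I$, and put $D_I=(c_I/\gamma)\int_I\xi$. Integrating by parts and using (11) gives, for $\theta\ne0$,
$$\mathcal J(\theta)=\sum_I\pi_I\left[\frac{c_I|I|(1-|u_I|^2)}{\gamma\theta^2}+\frac{\int_Ia-D_I\bar u_I}{i\theta}\right]. \tag{13}$$

For a line, $D=\hat a$. For a fork, let $b_*$ be the value of $b$ at the branch point. Then $D_0=-b_*$, $D_1=b_*+\hat a$ and $D_2=b_*$. On each edge,
$$\xi=\frac{\gamma D_I}{c_I|I|}+\frac{e^{i\theta t}-u_I}{i\theta},$$
so the branch condition yields
$$b_*=\frac1{3+1/c_2}\left(\frac{u_1+u_2-2u_0}{i\gamma\theta}-\hat a\right). \tag{14}$$

The function $\mathcal J$ is real analytic and satisfies $\mathcal J(-\theta)=\overline{\mathcal J(\theta)}$. By (13), $i\theta\mathcal J(\theta)\to\sum\pi_I\int_Ia$ as $\theta\to\infty$.

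For the rest of the proof, fix $\chi\in C_c^\infty(0,1)$ that is nonnegative, symmetric about $1/2$, positive on $[1/8,7/8]$, and of integral $1$.

### 3.4 A double zero

**Lemma 6.** *There are a fork, numbers $p,q>0$ and a frequency $\theta_0=2\pi/N_0$, with $N_0$ an integer, such that*
$$F(\theta):=\mathcal J_{\rm fork}(\theta)+\frac p{\theta^2}+\frac q{i\theta}$$
*satisfies $F(\theta_0)=F'(\theta_0)=0$.*

*Proof.* Choose smooth functions $h_\zeta$, supported in $[1/8,7/8]$ and linear in $\zeta\in\mathbb C^2$, with $(\hat h_\zeta(0),\hat h_\zeta'(0))=\zeta$. Fix $\zeta_0>0$ such that $|h_\zeta|\le\min(\chi,1/2)$ for $|\zeta|\le\zeta_0$. On $I_1$ take
$$a(t)=\frac1{\theta_0L}\Big[\chi(t/L)+\operatorname{Re}\big(h_\zeta(t/L)e^{-i\theta_0t}\big)\Big].$$
For fixed $\theta_0$ and large $L$, we have $a\ge0$ and $|a'|<1/L$. So the profile is admissible.

Put $g=1/(3+2^{-1/\gamma})$, $p=\theta_0^2$ and $q=g/\gamma$. Set $\theta=\theta_0+x/L$ and let $L\to\infty$. Then $\pi_1\to0$. By the Riemann–Lebesgue lemma,
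$$u_1\to0,\qquad\hat a\to\frac{\hat h_\zeta(x)}{2\theta_0}\qquad\text{in }C^1_{\rm loc}\text{ as functions of }x .$$
Write $u=u_2(\theta_0)$. Then $u_0(\theta_0)=\bar u$ and $(u-\bar u)/(i\theta_0)=|u|^2$. From (13) and (14),
$$\theta_0F(\theta_0+x/L)\to C(\theta_0)-\tfrac12g|u|^2\hat h_\zeta(x)\qquad\text{in }C^1_{\rm loc},$$
where
$$C(\theta_0)=\frac{(1+2^{1/\gamma})(1-|u|^2)}{\gamma\theta_0}+\theta_0+\frac g{i\gamma}\big(1+|u|^2(u-2\bar u)\big).$$
As $\theta_0\to0$, we have $u\to1$ and $1-|u|^2=O(\theta_0^2)$. Hence $C(\theta_0)\to0$. Fix $N_0$ so large that $|C(\theta_0)|<g|u|^2\zeta_0/2$.

The real affine maps $\zeta\mapsto\theta_0\big(F(\theta_0),F'(\theta_0)/L\big)$ converge to $\zeta\mapsto(C(\theta_0),0)-\frac12g|u|^2\zeta$. This limit is invertible and vanishes in $|\zeta|<\zeta_0$. The same is therefore true for large $L$. ∎

### 3.5 Large winding numbers of either sign

We now realize the terms $p/\theta^2+q/(i\theta)$ by a long line. Let $T$ be a large multiple of $N_0$, and put $(p_T,q_T)=(p,q)+(p',q')/T$ for constants $p',q'$ chosen below. To the fork of Lemma 6, taken with weight $1$, add a line of length $T$ with weight $\gamma p_T/T$ and profile
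$$a(t)=\frac{q_T}{\gamma p_T}\chi(t/T)+a_h(t),\qquad a_h(t)=h(t/T)\cos\theta_0t .$$
Here $h$ is real, smooth and supported in $[1/8,7/8]$. If $\sup|h|$ is small enough, the profile is admissible for large $T$.

With $u_T=(e^{i\theta T}-1)/(i\theta T)$, formula (13) gives for this family
$$\mathcal J_T=\mathcal J_{\rm fork}+p_T\frac{1-|u_T|^2}{\theta^2}+q_T\frac{1-\hat\chi(\theta T)\bar u_T}{i\theta}+\frac{\gamma p_T}T\,\frac{\hat a_h(0)-\hat a_h(\theta)\bar u_T}{i\theta}. \tag{15}$$
Put
$$G(\theta)=\frac{p'}{\theta^2}+\frac{q'}{i\theta},\qquad\psi(x)=\frac{\gamma p}{2\theta_0^2}\,\hat h(x)(1-e^{-ix}).$$
The functions $\hat\chi$ and $\hat h$ are Schwartz, and $e^{i\theta_0T}=1$. So for each $\theta_1>0$, uniformly in $\theta\ge\theta_1$,
$$T\mathcal J_T(\theta)=TF(\theta)+G(\theta)+\frac{\theta_0^2}{\theta^2}\,\psi\big(T(\theta-\theta_0)\big)+O\Big(\frac1{T\theta}\Big). \tag{16}$$

**Choice of $h$.** Fix a sign $\pm$ and an integer $M'$. Let $h$ be a small nonnegative bump, symmetric about $\frac12\pm\frac14$. Then
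$$\psi(x)=i\,e^{\pm ix/4}\sin(x/2)\,r(x),$$
where $r$ is real and Schwartz, with $r(0)>0$. Take the bump so narrow that $r\ge r(0)/2$ on $[0,8\pi M']$.

The curve $\psi$, closed up at $\psi(\pm\infty)=0$, can meet the open ray in direction $ie^{\pm i\pi/4}$ only at $x\in\pi+4\pi\mathbb Z$. Every crossing is transversal and has sign $\pm$, because the argument of $\psi$ moves at speed $\pm1/4$. The points $x=\pi+8\pi j$, $0\le j<M'$, give $M'$ crossings at distance at least $r(0)/2$ from the origin. Hence there is a nonempty open set of points about which $\psi$ has winding number $\iota_0$, with $\pm\iota_0\ge M'$.

**Choice of $p',q'$.** The function $F$ is analytic on $(0,\infty)$. Moreover $\theta^2F\to p$ at $0$, and $i\theta F$ has a positive limit at infinity. So $F$ has finitely many positive zeros. At such a zero $\theta_*$, let $F_*$ be its first nonzero Taylor coefficient.

For each $\theta>0$, the map $(p',q')\mapsto G(\theta)$ is an isomorphism from $\mathbb R^2$ to $\mathbb C$. We can therefore choose $(p',q')$ so that $-G(\theta_0)$ lies in the open set above, and $G(\theta_*)\notin\mathbb RF_*$ at every positive zero of $F$.

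**Lemma 7.** *For large $T$, the function $\mathcal J_T$ has no real zero. For all large $\Theta$, its argument changes by $2\pi\iota_0+O(1)$ on $[0,\Theta]$. The implied constant depends only on $F$.*

*Proof.* We treat three regions.

*Near zero.* In (15) the first term is bounded. The third is purely imaginary, because $\chi$ is symmetric. The fourth tends to $0$ uniformly on $[0,\theta_0/2]$, since $\hat a_h$ and $\hat a_h'$ decay there faster than any power of $T$. The second is at least $c\min(T^2,\theta^{-2})$ for some $c>0$. So $\operatorname{Re}\mathcal J_T>0$ on a fixed interval $[0,\theta_1]$, which we take free of zeros of $F$.

*Near a zero $\theta_*$ of $F$.* Choose a closed double cone $\mathcal C$ around the line $\mathbb RF_*$ that does not contain $G(\theta_*)$. The set $G(\theta_*)+\mathcal C$ has positive distance from the closed ray $-[0,\infty)\,G(\theta_*)$. On a small enough interval around $\theta_*$, we have $TF\in\mathcal C$, and $G$ is close to $G(\theta_*)$.

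By (16), $T\mathcal J_T$ avoids that ray on this interval, except possibly where $|T(\theta-\theta_0)|\le X$ for a large fixed $X$. So its argument changes by less than $2\pi$ on each piece outside this window.

In the window, $TF=O(1/T)$, because the zero at $\theta_0$ is at least double. Hence $T\mathcal J_T(\theta_0+x/T)\to G(\theta_0)+\psi(x)$ uniformly for $|x|\le X$. The limit does not vanish, and its argument changes by $2\pi\iota_0$ up to an error less than $\pi$.

*Elsewhere.* On the rest of $[\theta_1,\infty)$, the function $\theta|F(\theta)|$ is bounded below. So (16) gives $\mathcal J_T/F\to1$ uniformly. On each component of $(0,\infty)\setminus F^{-1}(0)$, a continuous argument of $F$ has finite limits at both ends. Its oscillation is therefore bounded by a constant depending only on $F$. ∎

**Proof of Theorem 2(a) and (b).** Fix $T$ as in Lemma 7. By Lemmas 5 and 7 and conjugate symmetry, for $\beta$ near $1$ the function $J$ has no zero on the unit circle, and its winding number is $2\iota_0+O(1)$. The error bound does not depend on $M'$. Choose $M'$ large and apply Lemma 4, with the sign $+$ for (a) and the sign $-$ for (b). ∎

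### 3.6 Cycles and multiple steady states

**Proof of Theorem 2(c).** Take $h=0$, $p'=q'=0$, and $T$ a large multiple of $N_0$. Then $u_T(\theta_0)=0$, so $\mathcal J_T(\theta_0)=F(\theta_0)=0$. As in Lemma 7, $\mathcal J_T(0)>0$. Let $\theta^*>0$ be the largest real zero of $\mathcal J_T$.

Now regard $(p,q)$ as parameters, keeping the fork fixed. In (15) at $\theta^*$, the coefficient of $p$ is real and nonzero, and the coefficient of $q$ is imaginary and nonzero.

Let $N=\lfloor2\pi n/\theta^*\rfloor$ and $z_*=e^{2\pi i/N}$. The map $(p,q)\mapsto J(z_*)$ is affine. By Lemma 5, for $\beta$ near $1$ it is invertible, and it vanishes at a point $(p_n,q_n)$ converging to the original $(p,q)$.

At these parameters, $J$ vanishes at no $N$th root of unity other than $z_*^{\pm1}$. This follows from Lemma 5, because $\mathcal J_T$ is nonzero at $0$ and on $[3\theta^*/2,\infty)$.

We apply the bifurcation argument of [9]. Fix $\beta$, and keep the ladder fixed for $(p,q)$ near $(p_n,q_n)$. Restrict $\Psi$ to $N$-periodic sequences. Let $v$ range over the real periodic sequences with no Fourier modes $\pm1$, and consider
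$$\epsilon^{-1}\,\Psi\Big(\bar K+\epsilon\big(\cos(2\pi t/N)+v_t\big);\,p,q\Big)=0 .$$
The left side is smooth at $\epsilon=0$, since $\bar K$ is a steady state for all nearby $(p,q)$. It vanishes at $\epsilon=0$, $v=0$, $(p,q)=(p_n,q_n)$.

At that point the derivative in $(p,q)$ is an isomorphism onto the modes $\pm1$. The derivative in $v$ is an isomorphism onto the other modes. The implicit function theorem gives a solution for each small $\epsilon\ne0$. This is a nonconstant periodic equilibrium of the economy with the resulting parameters. ∎

**Proof of Theorem 2(d).** Let $\gamma>1$. Choose a nonnegative $\varphi\in C_c^\infty(0,1)$ with $\varphi'>-1$ and $\int\varphi>1/(2\gamma)$. Such a function is obtained by approximating $1-t$ in $L^1(0,1)$. Take a fork with profile $a(t)=\varphi(t/L)$ on $I_1$. Letting $\theta\to0$ in (14) gives
$$b_*=\frac1{3+1/c_2}\Big(\frac{L+3}{2\gamma}-L\int\varphi\Big)\le-cL$$
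for some $c>0$ and all large $L$.

By (11), each short edge has $\int b=b_*/2+O(1)$. On the long edge $b=O(L)$, so that edge contributes $O(\pi_1L^2)=O(L^{2-\gamma})=o(L)$. Thus $\mathcal J_{\rm fork}(0)=b_*+o(L)<0$.

A line of length $1$ with $a=0$ has $\mathcal J(0)=1/(12\gamma)>0$. Add it to the fork with weight $m$. By Lemma 5, for $\beta$ near $1$ the affine function $m\mapsto J(1)$ has nonzero slope and a positive zero.

Apply the implicit function theorem to $\epsilon^{-1}\Psi(\bar K+\epsilon;m)=0$ on constant sequences. For small $\epsilon<0$ it gives an economy in which both $\bar K$ and $\bar K+\epsilon$ are steady states. The second has $R>1$. ∎

### 3.7 Uniqueness of the steady state for $\gamma\le1$

This is Light's argument, which we check for our chains. By homogeneity, normalize the wage to $1$. We use the following result from [15]: with CRRA utility, $\gamma\le1$, finite Markov income and a constant $R<1/\beta$, optimal savings are nondecreasing in wealth and in $R$.

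First we exclude steady states with $\beta R\ge1$. In such a state, (1) and Jensen's inequality give $c_t\le\mathbb E_tc_{t+1}$. Stationarity and strict convexity of $U'$ then force $c_{t+1}=c_t$ almost surely. Since $R>1$, the budgets give
$$Ra_0=\sum_{t\ge0}R^{-t}(c_0-\ell_t).$$
So the present value of labor is known at date $0$. This is false on the last rung, which has the strictly lowest income and is left after a finite but unbounded random time.

Now take two steady states, with $R\le R'<1/\beta$. Run one stationary household from each along the same income path.

Let $E$ be the event that the first household never saves zero. By stationarity, $E$ is shift invariant up to a null set. By the Markov property, it is therefore determined by the initial state. Consumption is increasing in wealth and positive at zero wealth, so marginal utility is bounded. Then (1) gives
$$\mathbb E[U'(c_0);E]=\beta R\,\mathbb E[U'(c_1);E]=\beta R\,\mathbb E[U'(c_0);E].$$
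Hence $E$ is null.

Once the first household saves zero, it is never again richer than the second. So its stationary wealth distribution is stochastically smaller in each income state. But market clearing requires mean wealth $\alpha/((1-\alpha)(R-1+\delta))$, which is strictly decreasing in $R$. Therefore $R=R'$, and by symmetry the two distributions coincide. This completes the proof of Theorem 2. ∎
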